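# Identifiability in Nonparametric Latent Structure Models: A Direct Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the identifiability theorem of Lyu and Yang for finite mixtures of product measures, including its converse. The original proof reduces the problem to Kruskal's theorem on tensor decompositions. Ours compares two representations of a mixture directly, using product test functions, one count, and a swap of two indices. It quotes no uniqueness theorem and needs no induction, rank inequality for matrix products, or spectral argument. It also proves Kruskal's theorem for tensors of any order.

## 1 Introduction

Latent structure models explain the dependence among many observed variables by one hidden label, given which the variables are independent. With $m\ge2$ labels and $d$ variables, the observed distribution is

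$$
\mu=\sum_{k=1}^m\pi_k\,(\mu_{k1}\times\cdots\times\mu_{kd}), \tag{1}
$$

where the weights $\pi_k$ are positive and sum to one, and the $\mu_{kj}$ are arbitrary probability measures on $\mathbb R$. The first question about this model is whether $\mu$ determines its components.

**Definition 1 (Identifiability).** The mixture (1) is *identifiable* if every representation $\mu=\sum_{l=1}^m\rho_l(\nu_{l1}\times\cdots\times\nu_{ld})$ of the same form admits a permutation $\sigma$ with $\rho_{\sigma(k)}=\pi_k$ and $\nu_{\sigma(k)j}=\mu_{kj}$ for all $k,j$.

The main theorem of Lyu and Yang [LY25, Theorem 7] gives a sharp sufficient condition for identifiability. It contains both the linear independence condition of [AMR09] and the threshold of $2m-1$ separable variables. This paper simplifies its proof. The separate estimation results of [LY25] are not treated here.

### 1.1 Proofs of the Identifiability Condition in Existing Literature

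The proof in [LY25] embeds the model in a tensor product of Hilbert spaces and merges the variables into three groups. It bounds the Kruskal rank of each group through Hadamard products of Gram matrices. It then quotes a Hilbert space version [VS24] of Kruskal's theorem [Kru77]. A complete argument along these lines must therefore include a proof of Kruskal's theorem, and several are known.

- Kruskal's argument, streamlined in [SS07, Lan09], combines Sylvester's rank inequality with a permutation lemma proved by descending induction. A further argument aligns the permutations found in the three factors.
- Rhodes [Rho10] uses simultaneous diagonalization and induction on the number of components.
- Lovitz and Petrov [LP23] derive a stronger criterion from a splitting theorem, which they prove by ear decompositions of matroids and induction on the number of factors.
- Blomenhofer and Lovitz [BL26] compare irreducible components of contraction varieties. They then descend from spans to single vectors and align the permutations.
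- Algorithmic proofs appear in [DD14, BSS26, Siv26]. These also solve the harder problem of computing the decomposition.

### 1.2 Related Work on the Proof Technique

The closest argument we know is that of Rhodes [Rho10]. He annihilates vectors of the competing decomposition in one factor and vectors of the given decomposition in the other two. He also swaps two indices to force a coefficient to vanish. We use both devices. The difference is that we annihilate the *entire* competing decomposition. The resulting count is an equality, and it replaces his diagonalization and induction.

Separating one term from all other terms of two decompositions is also the idea behind Cayley–Bacharach arguments for symmetric tensors [ACV17]. Test functions that remove chosen components appear in the perturbation analysis of [LY25]. Counting the factors that lie in a subspace goes back to [Kru77], and [BL26] also uses a dimension count to transfer Kruskal ranks to the competing decomposition.

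### 1.3 Our Contributions

- *A direct proof of identifiability.* One covering lemma and three short steps give the full theorem. The variables are never merged, and a single permutation is found for all of them. The prerequisites are Fubini's theorem and basic facts about bases and dual spaces.
- *A brief proof of the converse.* We write the example of [LY25] as a finite difference identity. In this form it covers every prescribed list of Kruskal ranks below the threshold. Sharpness for general tensors is due to Derksen [Der13].

**Notations.** Write $[n]=\{1,\dots,n\}$. Let $\mathcal M$ be the vector space of finite signed Borel measures on $\mathbb R$. For $\omega\in\mathcal M$ and bounded measurable $g$, put $\omega(g)=\int g\,\mathrm d\omega$. Families of measures are indexed, so repetitions count. The empty family spans $\{0\}$.

## 2 Model Identifiability without Kruskal's Theorem

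We first recall how [LY25] measures the diversity of a variable.

**Definition 2 ($\ell$-Independence).** For $\ell\in[m]$, variable $j$ is *$\ell$-independent* if any $\ell$ of $\mu_{1j},\dots,\mu_{mj}$ are linearly independent. The largest such $\ell$, the Kruskal rank of this family, is denoted by $\mathbf{Ind}_\mu(j)$. For $S\subseteq[d]$, set

$$
\tau_\mu(S)=\min\Big\{m,\ 1+\sum_{j\in S}\big(\mathbf{Ind}_\mu(j)-1\big)\Big\}.
$$

**Theorem 3** ([LY25, Theorem 7]). *The mixture (1) is identifiable whenever some partition $S_1,S_2,S_3$ of $[d]$ satisfies*

$$
\tau_\mu(S_1)+\tau_\mu(S_2)+\tau_\mu(S_3)\ge 2m+2. \tag{2}
$$

*Conversely, for all $m\ge 2$ and $d\ge1$, there is a non-identifiable mixture for which the left side of (2) is at most $2m+1$ for every partition. If $d\ge3$, the mixture can be chosen so that some partition attains $2m+1$.*

The partition enters only through the following bound, which is immediate from Definition 2:

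$$
\sum_{t=1}^3\tau_\mu(S_t)\le 3+\sum_{j=1}^d c_j,\qquad\text{where } c_j:=\mathbf{Ind}_\mu(j)-1. \tag{3}
$$

Hence (2) implies

$$
c_1+\cdots+c_d\ge 2m-1. \tag{4}
$$

This is the form of Kruskal's condition introduced by Sidiropoulos and Bro [SB00], and we prove identifiability under (4). Since two distinct probability measures are linearly independent, we also recover [LY25, Corollary 8].

**Corollary 4.** *If $\mu_{1j},\dots,\mu_{mj}$ are pairwise distinct for at least $2m-1$ indices $j$, then $\mu$ is identifiable.*

We describe the idea here and give the complete proof in Appendix A.

**Proof Sketch.** A test function of variable $j$ can remove $c_j$ true components while keeping a chosen one. Regard (4) as a budget of $2m-1$ removals. We spend the first $m$ on the competing components, by dividing them among the first few variables and annihilating their spans.

If a true component survived, the remaining $m-1$ removals would isolate it and show that its weight is zero. So the spans capture all $m$ true components. Their dimensions sum to at most $m$, which forces each true component to be captured exactly once.

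Now take a competing component $l$ that is needed to capture the true component $k$, and swap it into another variable. Then $k$ must be captured in that variable, whichever index was swapped out. This forces the marginals of $k$ and $l$ to agree there. A final test function recovers the weights and the remaining marginals.

## 3 Discussion

We close with two comments on the scope of the argument.

- *General tensors.* Over any field, replace test functions by linear functionals. Step 2 of the proof then gives proportional factors, whose scalars can be absorbed into the weights. The contraction in Step 3 identifies the remaining part of each term. This proves the uniqueness theorems of [Kru77, SB00].
- *Weaker conditions.* The count in Lemma 6 relies on Kruskal ranks. We do not recover the more general criterion of [LP23], which uses ordinary ranks of subfamilies.

## Appendix A. Proof in Section 2

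### A.1 Test functions

**Lemma 5.** *Let $U\subseteq\mathcal M$ be a finite-dimensional subspace and let $\omega\in\mathcal M\setminus U$. There is a bounded measurable $g$ with $\omega(g)=1$ and $u(g)=0$ for all $u\in U$.*

*Proof.* On the finite-dimensional space $U+\mathbb R\omega$, the functionals $u\mapsto u(E)$, with $E$ Borel, vanish simultaneously only at $0$. Hence they span the dual space. Write the functional that vanishes on $U$ and equals $1$ at $\omega$ as a finite combination of them. Take $g$ to be the same combination of indicator functions. ∎

### A.2 Proof of Theorem 3

Assume (4), and let $\sum_{l=1}^m\rho_l(\nu_{l1}\times\cdots\times\nu_{ld})$ be another representation of $\mu$. By Fubini's theorem, all bounded measurable $g_1,\dots,g_d$ satisfy

$$
\sum_{k=1}^m\pi_k\prod_{j=1}^d\mu_{kj}(g_j)=\sum_{l=1}^m\rho_l\prod_{j=1}^d\nu_{lj}(g_j). \tag{5}
$$

Order the variables so that $c_1\ge\cdots\ge c_d$, and let $h$ be the first index with $c_1+\cdots+c_h\ge m$. Since $c_1\le m-1$, we have $h\ge2$. Put $b_j=c_j$ for $j<h$ and $b_h=m-\sum_{j<h}c_j$. Then

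$$
1\le b_j\le c_j\quad(j\in[h]),\qquad \sum_{j=1}^h b_j=m,\qquad (c_h-b_h)+\sum_{j>h}c_j\ge m-1, \tag{6}
$$

where the last inequality is (4).

**Lemma 6 (Covering).** *Let $W_1,\dots,W_h\subseteq\mathcal M$ be subspaces with $\dim W_j\le b_j$. Suppose that each $l\in[m]$ has $\nu_{lj}\in W_j$ for some $j\in[h]$. Then each $k\in[m]$ has $\mu_{kj}\in W_j$ for exactly one $j\in[h]$. Moreover, $\dim W_j=b_j$ for all $j\in[h]$.*

*Proof.* Suppose that some $k$ has $\mu_{kj}\notin W_j$ for all $j\in[h]$. Modulo $W_h$, the measures $\mu_{1h},\dots,\mu_{mh}$ span a space of dimension at least $c_h+1-b_h$, and $\mu_{kh}$ is nonzero. Extending $\mu_{kh}$ to a basis chosen from these measures, we find $A_h\subseteq[m]\setminus\{k\}$ of size $c_h-b_h$ with

$$
\mu_{kh}\notin U_h:=W_h+\operatorname{span}\{\mu_{sh}:s\in A_h\}.
$$

By (6), the indices outside $A_h\cup\{k\}$ can be divided into possibly empty sets $A_j$, $j>h$, with $|A_j|\le c_j$. Variable $j$ is $(c_j+1)$-independent, so

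$$
\mu_{kj}\notin U_j:=\operatorname{span}\{\mu_{sj}:s\in A_j\}\qquad(j>h).
$$

For $j<h$, put $U_j=W_j$. For each $j\in[d]$, Lemma 5 gives $g_j$ that annihilates $U_j$ and has $\mu_{kj}(g_j)=1$. In (5), every term on the right vanishes, as does every term on the left except the $k$-th. Thus $\pi_k=0$, a contradiction.

So every $k$ belongs to at least one of the sets $K_j=\{k:\mu_{kj}\in W_j\}$. Since $\dim W_j\le c_j$, any $\dim W_j+1$ of $\mu_{1j},\dots,\mu_{mj}$ are independent. Hence $|K_j|\le\dim W_j$, and

$$
m\le\sum_{j=1}^h|K_j|\le\sum_{j=1}^h\dim W_j\le\sum_{j=1}^h b_j=m.
$$

Equality holds throughout, which gives both claims. ∎

*Proof of identifiability.* For $B\subseteq[m]$, write $V_j(B)=\operatorname{span}\{\nu_{lj}:l\in B\}$. Lemma 6 applies to $W_j=V_j(B_j)$ whenever $B_1,\dots,B_h$ partition $[m]$ and $\dim V_j(B_j)\le b_j$ for all $j\in[h]$.

**Step 1: For $i\in[h]$, any $b_i+1$ of $\nu_{1i},\dots,\nu_{mi}$ are independent.** Otherwise, some $B_i$ of size $b_i+1$ has $\dim V_i(B_i)\le b_i$. Choose $j\in[h]\setminus\{i\}$. Complete $B_i$ to a partition of $[m]$ with $|B_j|=b_j-1$ and $|B_t|=b_t$ for $t\ne i,j$. Lemma 6 gives $\dim V_j(B_j)=b_j>|B_j|$, which is impossible.

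**Step 2: Match the components on the first $h$ variables.** Fix a partition $B_1,\dots,B_h$ of $[m]$ with $|B_j|=b_j$, and fix $k\in[m]$. By Lemma 6, exactly one $i\in[h]$ has $\mu_{ki}\in V_i(B_i)$. Write

$$
\mu_{ki}=\sum_{s\in B_i}a_s\nu_{si},
$$

and take any $l\in B_i$ with $a_l\neq0$.

Let $j\in[h]\setminus\{i\}$ and $r\in B_j$, and swap $l$ and $r$ in the partition. By Step 1, the measures $\nu_{si}$ with $s\in B_i\cup\{r\}$ are independent. Since $a_l\ne0$, the new $i$-th span does not contain $\mu_{ki}$. For $t\ne i,j$, the $t$-th span is unchanged and still does not contain $\mu_{kt}$. Lemma 6, applied to the new partition, therefore gives

$$
\mu_{kj}\in V_j\big((B_j\cup\{l\})\setminus\{r\}\big)\qquad\text{for every }r\in B_j.
$$

The set $B_j$ is nonempty, and the measures $\nu_{sj}$ with $s\in B_j\cup\{l\}$ are independent by Step 1. So $\mu_{kj}$ has a unique expansion in them, and every $r\in B_j$ has coefficient zero. Thus $\mu_{kj}$ is a multiple of $\nu_{lj}$. Both have mass one, so

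$$
\mu_{kj}=\nu_{lj}\qquad\text{for all }j\in[h]\setminus\{i\}.
$$

A second index $l'$ with $a_{l'}\ne0$ would give $\nu_{l'j}=\nu_{lj}$ for these $j$. This contradicts Step 1, because $h\ge2$ and $b_j\ge1$. Hence $\mu_{ki}=a_l\nu_{li}$, and comparing masses gives $\mu_{ki}=\nu_{li}$ as well.

Set $\sigma(k)=l$. Since $c_1\ge1$, the measures $\mu_{11},\dots,\mu_{m1}$ are distinct, so $\sigma$ is injective. After relabeling the second representation by this permutation, $\nu_{kj}=\mu_{kj}$ for all $k\in[m]$ and $j\in[h]$.

**Step 3: Recover the weights and the other variables.** Fix $k$ and keep the partition from Step 2. For $j\in[h]$ we have $|B_j\cup\{k\}|\le c_j+1$. So Lemma 5 gives $g_j$ with $\mu_{kj}(g_j)=1$ and $\mu_{sj}(g_j)=0$ for all $s\in B_j\setminus\{k\}$. Only the $k$-th term remains on each side of (5):

$$
\pi_k\prod_{j>h}\mu_{kj}(g_j)=\rho_k\prod_{j>h}\nu_{kj}(g_j)
$$

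for all bounded measurable $g_{h+1},\dots,g_d$. Taking all of them equal to $1$ gives $\rho_k=\pi_k>0$. Taking one to be an indicator and the others equal to $1$ gives $\nu_{kj}=\mu_{kj}$ for each $j>h$. ∎

*Proof of the converse.* Take any integers $c_1,\dots,c_d\in\{0,\dots,m-1\}$ with $\sum_jc_j\le2m-2$. Put $n=2m-1$ and

$$
P_t=\operatorname{Bin}(c_1,t)\times\cdots\times\operatorname{Bin}(c_d,t),\qquad t\in[0,1].
$$

The mass of each point under $P_t$ is a polynomial in $t$ of degree less than $n$, so its $n$-th finite difference vanishes. That is, $\sum_{i=0}^n(-1)^i\binom ni P_{i/n}=0$. Separating the signs gives

$$
\mu:=2^{1-n}\sum_{i\text{ even}}\binom ni P_{i/n}=2^{1-n}\sum_{i\text{ odd}}\binom ni P_{i/n}.
$$

Each side has $m$ components, with positive weights summing to one. If some $c_j\ge1$, the measures $P_t$ are distinct, so the two representations differ. If all $c_j=0$, the components coincide and the weights can be changed freely. In both cases $\mu$ is not identifiable.

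The law $\operatorname{Bin}(c_j,t)$ is supported in $\{0,\dots,c_j\}$, so $\mathbf{Ind}_\mu(j)\le c_j+1$. Its generating function is $\sum_{s=0}^{c_j}\binom{c_j}{s}t^s(z-1)^s$. By the Vandermonde determinant, any $c_j+1$ distinct values of $t$ give independent laws. Thus $\mathbf{Ind}_\mu(j)=c_j+1$, and (3) bounds the left side of (2) by $2m+1$ for every partition.

For $d\ge3$, the choice $(c_1,\dots,c_d)=(m-1,m-1,0,\dots,0)$ with the partition $\{1\},\{2\},\{3,\dots,d\}$ attains $2m+1$. ∎
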